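\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,mathtools,hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathcal T^+}
\newcommand{\s}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\mub}{\bar\mu}
\DeclareMathOperator{\ind}{ind}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{On Seifert fibered 3-manifolds obtained by $0$-surgery on a knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Johnson used involutive Heegaard Floer homology to show that certain small Seifert fibered spaces $N_j$ with first homology $\Z$ have no negative semi-definite spin filling, and hence are not $0$-surgeries on knots in $S^3$. We compute his four correction terms for every Seifert fibered space with first homology $\Z$, and we give a strictly stronger obstruction. It shows that every spin filling of $N_j$ has $b^+\geq 8j/9$, and that $0$-surgeries have density zero in natural families of Seifert fibered spaces. We then use a non-torsion spin$^c$ structure to classify the $0$-surgeries over the orbifold $S^2(p,p,q,q)$ for most coprime pairs $(p,q)$: there is exactly one. The other manifolds with first homology $\Z$ over this orbifold have weight one fundamental group and are homology cobordant to $S^1\times S^2$.
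\end{abstract}

\maketitle

\section{Introduction}

The result of $0$-surgery on a knot in $S^3$ has first homology $\Z$. Its fundamental group has weight one, that is, it is normally generated by one element. These conditions are not sufficient, even for Seifert fibered spaces.

For $r_1,\dots,r_n\in\Q$, let $Y(r_1,\dots,r_n)$ be the result of surgery on a $0$-framed unknot and $n$ of its meridians, with coefficients $-1/r_i$. We call a Seifert fibered space with first homology $\Z$ a \emph{Seifert homology handle}. It has the form $Y(r_1,\dots,r_n)$ with $\sum r_i=0$. For odd $q\geq3$, set
\[
M_q=Y\Big(\frac12,\frac1q,-\frac{q+2}{2q}\Big),\qquad N_j=M_{8j-1}.
\]
Hedden, Kim, Mark, and Park \cite{HKMP} used the Rokhlin invariant to show that $N_j$ is not a $0$-surgery when $j$ is odd. Johnson \cite{J} defined invariants $\underline d_{\pm1/2}$ and $\bar d_{\pm1/2}$ from the involutive Heegaard Floer homology of Hendricks and Manolescu \cite{HM}, and computed them for $N_j$. His main result \cite[Theorem (E)]{J} is that no $N_j$ bounds a negative semi-definite spin 4-manifold. In particular, no $N_j$ is a $0$-surgery.

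We first compute Johnson's invariants in general. A Seifert homology handle $Y$ has two spin structures. Denote their Neumann--Siebenmann invariants by $\mub_{\min}(Y)\leq\mub_{\max}(Y)$.

\begin{thm*}[A]
For every Seifert homology handle $Y$,
\begin{align*}
\underline d_{-1/2}(Y)&=-\tfrac12-2\mub_{\min}(Y), & \bar d_{-1/2}(Y)&=d_{-1/2}(Y),\\
\bar d_{1/2}(Y)&=\tfrac12-2\mub_{\max}(Y), & \underline d_{1/2}(Y)&=d_{1/2}(Y).
\end{align*}
\end{thm*}

This is the counterpart for $b_1=1$ of the formula $\underline d=-2\mub$ of Dai and Manolescu \cite{DM}. Johnson's conditions for a $0$-surgery are $\underline d_{-1/2}\geq-\frac12$ and $\bar d_{1/2}\leq\frac12$. By Theorem (A), they amount to $\mub_{\min}\leq0\leq\mub_{\max}$. The next result shows that one of these inequalities must be an equality, and it requires no definiteness hypothesis on the filling.

\begin{thm*}[B]
Let $Y$ be a Seifert homology handle, and let $X$ be a compact smooth spin 4-manifold with spin boundary $(Y,\s)$. Then
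\[
-b^-(X)\leq \mub(Y,\s)-\frac{\sigma(X)}8\leq b^+(X).
\]
In particular, if $Y$ is integer homology cobordant to $0$-surgery on a knot in $S^3$, then $\mub_{\min}(Y)=0$ or $\mub_{\max}(Y)=0$.
\end{thm*}

Ue \cite{Ue2} proved the same inequality for Seifert fibered rational homology spheres. We adapt the method of Saveliev \cite{Sav} and Ue \cite{Ue1,Ue2}, which rests on the orbifold $10/8$ theorem of Fukumoto and Furuta \cite{FF}. Johnson's bound $b^+\geq1$ then improves to a bound of the correct order of growth.

\begin{cor*}[C]
Every smooth spin 4-manifold $X$ with boundary $M_q$ satisfies
\[
9b^+(X)\geq 8\Big\lfloor\frac{q+1}{8}\Big\rfloor+b^-(X).
\]
Thus $M_q$ is not $0$-surgery on a knot in $S^3$ for any odd $q\geq7$, and every spin filling of $N_j$ has $b^+\geq 8j/9$.
\end{cor*}

The obstruction in fact applies to almost every manifold in a much larger family.

\begin{thm*}[D]
Fix $r_1,\dots,r_k\in\Q$ whose sum $z$ is not an integer, and let
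\[
Y_x=Y(r_1,\dots,r_k,x,-x-z).
\]
The number of rationals $x\in[0,1]$ with denominator at most $R$ for which $Y_x$ is integer homology cobordant to $0$-surgery on a knot in $S^3$ is $o(R^2)$.
\end{thm*}

For example, take $k=1$ and $r_1=\frac12$. Each $x\in(0,1)$ with odd denominator gives a small Seifert homology handle whose fundamental group has weight one. The number of these with denominator at most $R$ is of order $R^2$. The manifolds $N_j$ account for about $R/8$ of them, while Theorem (D) obstructs a proportion tending to one.

All of these obstructions, like those of \cite{HKMP,J}, are invariant under homology cobordism. They therefore say nothing about the manifolds
\[
D(b/p,c/q)=Y\Big(\frac bp,-\frac bp,\frac cq,-\frac cq\Big),
\]
where the fractions are reduced and $p,q\geq2$ are coprime, since these are homology cobordant to $S^1\times S^2$. They are precisely the Seifert homology handles over $S^2(p,p,q,q)$. Every Seifert fibered $0$-surgery on a non-trivial algebraically slice knot has this form (Proposition \ref{prop:slice}). Our main result gives a complete classification over most of these base orbifolds.

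\begin{thm*}[E]
Let $2\leq p<q$ be coprime, with $q\not\equiv\pm1\pmod p$ and $2q\neq3p\pm1$. Then $D(b/p,c/q)$ is $0$-surgery on a knot in $S^3$ if and only if
\[
bq\equiv\pm1\pmod p\qquad\text{and}\qquad cp\equiv\pm1\pmod q,
\]
with independent signs. Thus exactly one of the $\varphi(p)\varphi(q)/4$ Seifert homology handles over $S^2(p,p,q,q)$ is a $0$-surgery, namely $S^3_0(T_{p,q}\#-T_{p,q})$. All of them have weight one fundamental group and are integer homology cobordant to $S^1\times S^2$.
\end{thm*}

The proof compares the $U$-action on $HF^+$ in two adjacent spin$^c$ structures. The idea of obstructing surgeries by the $U$-action is due to Hom, Karakurt, and Lidman \cite{HKL}, who applied it to homology spheres.

\begin{rem}
We do not classify all Seifert fibered $0$-surgeries. We do not decide which small Seifert homology handles with a vanishing $\mub$ occur. For the pairs $(p,q)$ excluded from Theorem (E), we obtain only the necessary condition of Proposition \ref{prop:osc}.
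\end{rem}

\subsection{Organization of the paper.}
Section \ref{sec:plumb} collects background. Theorem (A) is proved in section \ref{sec:inv}, and Theorem (B) and Corollary (C) in section \ref{sec:spin}. Sections \ref{sec:density} and \ref{sec:double} contain the proofs of Theorems (D) and (E).

\section{Plumbings and their Heegaard Floer homology}\label{sec:plumb}

\subsection{Notation/Conventions}
Manifolds and cobordisms are smooth and oriented. Floer homology has coefficients in $\F=\Z/2$, and $\T=\F[U,U^{-1}]/U\F[U]$. If $H_1(Y)\cong\Z$, then $\ft_s$ is the spin$^c$ structure whose first Chern class is $2s$ times a fixed generator. We write $[m_0,\dots,m_l]=m_0-1/[m_1,\dots,m_l]$.

\subsection{Star-shaped plumbings}
The manifold $Y(r_1,\dots,r_n)$ depends only on the $r_i$ modulo $\Z$ and on their sum. To present it as a plumbing, start with a central vertex of weight $0$. For each $i$, choose an integer expansion $r_i=[m_0,\dots,m_l]$, add $m_0$ to the central weight, and attach a leg with weights $m_1,\dots,m_l$. For a plumbing tree, we write $L$ for the intersection lattice and $\sigma$ for its signature. We identify the vertices with the standard basis of $L$.

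Let $Y$ be a Seifert homology handle. We may assume that it has singular fibers, since $S^1\times S^2=Y(\frac12,-\frac12)$. Let $\omega_i/a_i\in(0,1)$ be the fractional parts of the non-integral $r_i$. The \emph{normal plumbing} of $Y$ has central weight $-\sum\omega_i/a_i$. Its $i$th leg has weights $-n_1,\dots,-n_l\leq-2$, where $a_i/\omega_i=[n_1,\dots,n_l]$. Its form is negative semi-definite. The kernel is $H_2(Y)$, and is generated by a primitive vector $F$ with central coefficient $\operatorname{lcm}(a_i)$. Only the central vertex can be \emph{bad}, meaning that $-v^2<\deg v$. Note that $-Y$ also has a normal plumbing.

\begin{lem}\label{lem:weight}
Let $b/p$ and $c/q$ be reduced, with $p,q\geq2$ coprime. Then $Y(\frac bp,\frac cq,-\frac bp-\frac cq)$ and $D(b/p,c/q)$ have weight one fundamental group and first homology $\Z$. The second is integer homology cobordant to $S^1\times S^2$.
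\end{lem}

\begin{proof}
Let $E$ be the Seifert fibered space over the disk with invariants $b/p$ and $c/q$. Then
\[
\pi_1(E)=\langle x,y,h\mid h\text{ central},\ x^ph^b=y^qh^c=1\rangle,
\]
and $H_1(E)\cong\Z$, with $x,y,h$ mapping to $-bq,-cp,pq$. Choose $x^iy^jh^l$ mapping to $1$. Then $i$ is prime to $p$ and $j$ is prime to $q$. Killing this element makes $x^i$ commute with $y^j$, and hence $x$ with $y$. It therefore kills $\pi_1(E)$.

The first manifold is a Dehn filling of $E$, and the second is the double of $E$. The peripheral elements $h$ and $xy$ normally generate $\pi_1(E)$, so both groups have weight one. Both manifolds have $b_1=1$, so their first homology is $\Z$. Finally, $E\times[0,1]$ is a homology $S^1\times B^3$. Removing a neighborhood of a circle generating $H_1$ gives the cobordism.
\end{proof}

\subsection{The Neumann--Siebenmann invariant}
A \emph{Wu class} of a plumbing tree is a characteristic vector $w\in L$ with coefficients in $\{0,1\}$. Its support spans a forest with all degrees even, so it contains no adjacent vertices. Wu classes correspond bijectively to spin structures $\s$ on the boundary. The structure $\s$ extends over the complement of the spheres in the support of $w$, and over none of these spheres. The number
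\[
\mub(Y,\s)=\frac{\sigma-w^2}{8}
\]
does not depend on the plumbing, and it changes sign with the orientation \cite{Neu}.

\subsection{Heegaard Floer homology}
We use the following theorem of Rustamov \cite[Theorem 1.2]{Ru}. It holds for negative semi-definite trees with at most one bad vertex, and we state it for normal plumbings.

\begin{thm}\label{thm:rus}
Let $Y$ be a Seifert homology handle, and let $\ft$ be any spin$^c$ structure on $Y$. Then $HF^+_{odd}(-Y,\ft)$ is isomorphic to the $\F[U]$-module of finitely supported functions $\phi$, from the characteristic covectors $\kappa$ restricting to $\ft$ to $\T$, such that for every vertex $v$,
\[
U^n\phi(\kappa+2PD[v])=\phi(\kappa)\ \text{ if }n\geq0,\qquad
\phi(\kappa+2PD[v])=U^{-n}\phi(\kappa)\ \text{ if }n<0,
\]
where $2n=\kappa(v)+v^2$. Moreover, $HF^+_{even}(-Y,\ft_0)\cong\T$.
\end{thm}

For $\ft_0$, odd and even refer to gradings congruent to $\frac12$ and $-\frac12$ modulo $2$, respectively. In this case the theorem can be restated as follows. The lattice $\bar L=L/\Z F$ is unimodular, and the covectors restricting to $\ft_0$ are the characteristic vectors of $\bar L$. Let $S_n$ be the graph whose vertices are the characteristic $k\in\bar L$ with $(\sigma-k^2)/8\leq n$, with an edge whenever two of them differ by $2v$ for a vertex $v$ of the plumbing.

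\begin{thm}[{\cite[Sections 4 and 5.1]{J}}]\label{thm:johnson}
There are isomorphisms
\[
HF^+_{2n+1/2}(-Y,\ft_0)\cong H^0(S_n;\F)
\]
under which $U$ is restriction and the involution $\iota_*$ is induced by $k\mapsto-k$.
\end{thm}

\section{Involutive $d$ invariants}\label{sec:inv}

\begin{lem}\label{lem:fixed}
The graph $S_n$ has a component preserved by $k\mapsto -k$ if and only if $n\geq\mub_{\min}(Y)$.
\end{lem}

\begin{proof}
Let $w$ be a Wu class. Changing the signs of its coefficients one at a time gives a path from $w$ to $-w$. The square is constant along this path, because the support of $w$ has no adjacent vertices. So there is an invariant component when $n\geq(\sigma-w^2)/8$.

Conversely, take a path in $S_n$ from a vector to its negative, and lift it to $L$. The endpoints of the lift are congruent modulo $2L$, so their sum is $2mF$ for some $m\in\Z$. Translate the path by $-mF$. This preserves squares, and gives a path of characteristic vectors of $L$ with opposite endpoints. All of them are congruent modulo $2L$ to a single Wu class $w$.

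The central coefficient changes by $0$ or $\pm2$ at each step. Hence some $k$ on the path has the same central coefficient as $w$. Now
\[
-k^2=\sum_v(-v^2-\deg v)\,k_v^2+\sum_{\text{edges }uv}(k_u-k_v)^2 .
\]
Since $k\equiv w\pmod 2$, we have $k_v^2\geq w_v^2$ and $(k_u-k_v)^2\geq(w_u-w_v)^2$. Only the central vertex can be bad, so $-k^2\geq-w^2$. Therefore $n\geq(\sigma-w^2)/8\geq\mub_{\min}(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem (A)]
We recall some facts from \cite[Section 2.3]{J}. The invariant $\bar d_{\pm1/2}$ is the least grading congruent to $\pm\frac12$ modulo $2$ in which $U^NQ\cdot HFI^+$ is non-zero for $N\gg0$. There is an exact triangle
\[
HF^+\xrightarrow{\,1+\iota_*\,}HF^+\xrightarrow{\ g\ }HFI^+\xrightarrow{\ h\ }HF^+,
\]
where $g$ preserves gradings and $Q=gh$. In the $\infty$ version, $h$ is onto. Hence $U^NQ\cdot HFI^+=g(U^NHF^+)$ for $N\gg0$. So $\bar d_{\pm1/2}$ is the least grading congruent to $\pm\frac12$ in which $U^NHF^+$ is not contained in the image of $1+\iota_*$.

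We apply this to $-Y$. In grading $2n+\frac12$, the space $U^NHF^+$ is spanned by the constant function $1$ on $S_n$. By Theorem \ref{thm:johnson}, this function lies in the image of $1+\iota_*$ exactly when no component of $S_n$ is invariant. Lemma \ref{lem:fixed} gives
\[
\bar d_{1/2}(-Y)=\tfrac12+2\mub_{\min}(Y).
\]
On $HF^+_{even}\cong\T$ the involution is the identity, so $\bar d_{-1/2}(-Y)=d_{-1/2}(-Y)$.

These formulas hold for both orientations. The theorem now follows from $\mub_{\min}(-Y)=-\mub_{\max}(Y)$ and the dualities $d_{\pm1/2}(Y)=-d_{\mp1/2}(-Y)$ and $\underline d_{\pm1/2}(Y)=-\bar d_{\mp1/2}(-Y)$ (see \cite{J}).
\end{proof}

\section{Spin filling constraints}\label{sec:spin}

We need two facts about a closed spin 4-orbifold $Z$ whose singularities are cones on lens spaces $(L_i,\s_i)$. Both are recalled, with our conventions, in \cite[Section 1]{Ue2}. First, the complex index of the Dirac operator is
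\[
\ind Z=-\frac{\sigma(Z)}8-\sum_i\mub(L_i,\s_i),
\]
where $L_i$ is oriented as the boundary of its cone \cite{FFU,Ue1}. Second, if $\ind Z>0$, then $\ind Z\leq b^+(Z)-1$ \cite{FF}.

\begin{proof}[Proof of Theorem (B)]
Let $P$ be the normal plumbing of $-Y$, and let $w$ be the Wu class of $\s$. Put $W=X\cup_YP$. The image of $H_2(X;\Q)\oplus H_2(P;\Q)$ in $H_2(W;\Q)$ has codimension at most $b_1(Y)=1$. Since $P$ is negative semi-definite, $b^+(W)\leq b^+(X)+1$.

The support of $w$ consists of disjoint spheres of negative squares $-n_1,\dots,-n_l$. Collapse each to a point. The result is a spin orbifold $Z$ with $b^+(Z)=b^+(W)$ and $\sigma(Z)=\sigma(X)+\sigma(P)+l$. The link of the $i$th point has $\mub=(n_i-1)/8$. Thus
\[
\ind Z=-\frac{\sigma(X)+\sigma(P)-w^2}{8}=\mub(Y,\s)-\frac{\sigma(X)}8 .
\]
If this number is positive, it is at most $b^+(Z)-1\leq b^+(X)$. This proves the upper bound. The lower bound follows by reversing orientations.

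For the last statement, glue a homology cobordism to the trace of the $0$-surgery. This gives a spin filling of $Y$ whose intersection form is zero.
\end{proof}

\begin{proof}[Proof of Corollary (C)]
Let $t=\lceil(q+2)/4\rceil$. The normal plumbing of $-M_q$ has central weight $-2$. Its legs are given by $[2]$, by $[2,\dots,2]$ of length $q-1$, and by
\[
\frac{2q}{q+2}=\begin{cases}[2,t,2,2,2]&\text{if }q=4t-5,\\ [2,t,4]&\text{if }q=4t-3.\end{cases}
\]
In both cases there are $4t+1$ vertices, so $\sigma=-4t$.

Let $w_1$ be the sum of the first vertices of the first and third legs. Let $w_2$ be the sum of the third and, if present, fifth vertices of the third leg. Then $w_1^2=w_2^2=-4$ and $w_1\cdot w_2=0$. The Wu classes are $\epsilon_1w_1+\epsilon_2w_2$, where $\epsilon_i\in\{0,1\}$ and $\epsilon_1+\epsilon_2\equiv t\pmod2$. So the values of $\mub$ on $M_q$ are $(t-\epsilon_1-\epsilon_2)/2$, and
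\[
\mub_{\min}(M_q)=\lfloor(t-1)/2\rfloor=\lfloor(q+1)/8\rfloor .
\]
Now apply the upper bound in Theorem (B).
\end{proof}

\begin{rem}
The range $q\geq7$ is optimal. Up to orientation, $M_3$ is $0$-surgery on a trefoil, and $M_5$ is $0$-surgery on the Montesinos knot $K(-\frac12,\frac13,\frac27)$ (see \cite{Me}).

Linear growth is also optimal. The plumbing above is either spin or has a Wu class of square $-4$. In the second case, sum with three copies of $\mathbb{CP}^2$, tube to obtain a characteristic sphere of square $-1$, and blow it down. After reversing orientation, we obtain in either case a spin filling of $M_q$ with $b_2\leq q+8$.
\end{rem}

\begin{exmp}
The normal plumbing of $Y(\frac12,\frac{19}{53},-\frac{91}{106})$ has central weight $-1$ and legs $[2]$, $[3,5,4]$, and $[8,2,\dots,2]$, with fourteen $2$'s. Here $\sigma=-19$, and the Wu classes have squares $-3$ and $-27$. So $\mub_{\min}=-2$ and $\mub_{\max}=1$. One Rokhlin invariant vanishes, and Johnson's inequalities hold. Nevertheless, Theorem (B) shows that this manifold is not a $0$-surgery.
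\end{exmp}

\section{The density of $0$-surgeries}\label{sec:density}

We keep the notation of Theorem (D), and let $a\geq2$ be the denominator of $z$. The idea is that changing a suitable large partial quotient of $x$ changes $\mub$.

\subsection{Spin structures near a fiber}
Let $x=[m_0,\dots,m_l]$. Define $\xi_0=(1,0)$, $\xi_1=(m_0,1)$, and $\xi_{i+1}=m_i\xi_i-\xi_{i-1}$. The entries of $\xi_i$ are a numerator and denominator of $[m_0,\dots,m_{i-1}]$. Regard these vectors as curves on the torus around the fiber with invariant $x$, in coordinates given by the regular fiber and a section. Then $\xi_0$ is the regular fiber, which is the meridian of the central vertex. For $1\leq i\leq l$, the curve $\xi_i$ is the meridian of the $i$th vertex of the leg. The curve $\xi_{l+1}$ bounds in the solid torus.

A spin structure on $Y_x$ restricts to a bounding spin structure on this torus. So exactly one non-zero class $\eta\in(\Z/2)^2$ is represented by curves which inherit the non-bounding spin structure. By the description of Wu classes in section \ref{sec:plumb}, for any expansion of $x$, the $i$th vertex lies in the support of $w$ if and only if $\xi_i\equiv\eta$. Also $\xi_{l+1}\not\equiv\eta$.

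If $\eta=(1,0)$, then the regular fiber is non-bounding, so the same class occurs at every singular fiber. In this case every $r_i$ has odd denominator, and $a$ is odd.

Say that $x$ has \emph{type $\eta$} if $H_1(Y_x)\cong\Z$ and $Y_x$ has a spin structure with class $\eta$ and $\mub=0$. By Theorem (B), it suffices to count the rationals of each type. Fix $\eta$, and assume that $a$ is odd if $\eta=(1,0)$.

Call a reduced fraction $\xi=b/c$ \emph{admissible} if $(b,c)\equiv\eta\pmod2$ and $\gcd(a,c)=1$. This depends only on $(b,c)$ modulo $2a$, and one of $\frac01,\frac11,\frac12$ is admissible. Fix an integer $T\geq1$, and let $J_\xi$ be the closed interval with center $\xi$ and radius $1/(Tc^2)$.

\subsection{Counting}

\begin{lem}\label{lem:count}
If $\xi$ is admissible, then $J_\xi$ contains at most $1+2a^2R^2|J_\xi|/T$ rationals of type $\eta$ with denominator at most $R$.
\end{lem}

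\begin{proof}
The number $-\xi-z$ has denominator $ac$. Fix expansions $\xi=[m_0,\dots,m_{i-1}]$ and $-\xi-z=[m'_0,\dots,m'_{j-1}]$. For rational $x\neq\xi$, define $t,t'\in\Q$ by
\[
x=[m_0,\dots,m_{i-1},t],\qquad -x-z=[m'_0,\dots,m'_{j-1},t'].
\]
There are constants $C,C'$ such that
\[
\frac1{\xi-x}=c^2t+C=-a^2c^2t'+C'.
\]
So replacing $t$ by $t+2a^2\ell$ replaces $t'$ by $t'-2\ell$.

Expand $t$ and $t'$ as continued fractions. As $\ell$ ranges over $\Z$, the corresponding manifolds are plumbed on one tree, in which only two weights vary. They change by $2a^2\ell$ and $-2\ell$. The Wu classes are therefore independent of $\ell$. There are exactly two of them if any of these manifolds has first homology $\Z$.

A member of type $\eta$ has a Wu class $w$ with $w^2=\sigma$. Since $\xi$ is admissible, the support of $w$ contains the vertex whose weight changes by $2a^2\ell$. For such a $w$, changing $\ell$ changes $w^2$ by at least $2a^2-2\geq6$. It changes $\sigma$ by at most $4$, because only two diagonal entries vary. Hence each class of $t$ modulo $2a^2\Z$ contains at most two members of type $\eta$.

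If $x\in J_\xi$ has denominator $q\leq R$, then $t$ has denominator $cq|x-\xi|\leq R/(Tc)$. Such $t$ fall into at most $2a^2R^2/(Tc)^2$ classes. Since $|J_\xi|=2/(Tc^2)$, the lemma follows.
\end{proof}

\begin{lem}\label{lem:cover}
Almost every real number lies in $J_\xi$ for infinitely many admissible $\xi$.
\end{lem}

\begin{proof}
Let $G$ be the image of $GL_2(\Z)$ in $GL_2(\Z/2a)$. The matrices $\left(\begin{smallmatrix}n&1\\1&0\end{smallmatrix}\right)$ with $n\geq T$ generate this finite group as a semigroup. Choose a finite word in the integers $n\geq T$ whose proper initial segments represent all elements of $G$.

By ergodicity of the Gauss map, this word occurs infinitely often in the regular continued fraction of almost every $x$. During each occurrence, the matrix of two consecutive convergents takes every value in $G$. So some admissible convergent $\xi$ is followed by a partial quotient at least $T$, and then $x\in J_\xi$.
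\end{proof}

\begin{proof}[Proof of Theorem (D)]
By Lemma \ref{lem:cover} and the Vitali covering theorem, there are finitely many disjoint intervals $J_\xi\subset[0,1]$, with $\xi$ admissible, whose complement has length less than $1/T$. The complement is a finite union of intervals. It therefore contains at most $R^2/T+O(R)$ rationals with denominator at most $R$.

By Lemma \ref{lem:count}, the number of rationals of type $\eta$ in $[0,1]$ with denominator at most $R$ is at most $(2a^2+1)R^2/T+O(R)$. Since $T$ is arbitrary, this number is $o(R^2)$.
\end{proof}

\section{Seifert fibered spaces over $S^2(p,p,q,q)$}\label{sec:double}

\subsection{An obstruction from the $U$-action}
For a knot $K$ with symmetrized Alexander polynomial $\sum c_jt^j$, put $t_0(K)=\sum_{j\geq1}jc_j$.

\begin{prop}\label{prop:U}
Suppose that $Y=S^3_0(K)$ is Seifert fibered and $t_0(K)=0$. Then $U$ acts as zero on $HF^+(Y,\ft_{\pm1})$.
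\end{prop}

\begin{proof}
Let $C=CFK^\infty(K)$, $A_s=C\{i\geq0\text{ or }j\geq s\}$, and $B=C\{i\geq0\}$. Then $H_*(B)\cong\T$ lies in even Maslov gradings. The module $H_*(A_s)$ is the sum of a tower $\T$ in even gradings and a finite-dimensional module. By \cite[Section 4.8]{OS}, there is an exact triangle of $\F[U]$-modules
\[
H_*(B)\longrightarrow HF^+(Y,\ft_s)\longrightarrow H_*(A_s)\xrightarrow{\,v_s+h_s\,}H_*(B),
\]
where $v_s$ is induced by projection. On the towers, $v_s=U^{V_s}$ and $h_s=U^{V_s+s}$, with $V_0\geq V_1\geq0$ (see \cite{NW}). For $s=0$, the first two maps each have degree $-\frac12$.

The odd part of $H_*(A_0)$ is killed by $v_0+h_0$. It is therefore a quotient of $HF^+_{even}(Y,\ft_0)$, which is $\T$ by Theorem \ref{thm:rus} applied to $-Y$. A finite-dimensional quotient of $\T$ is zero. So $H_*(A_0)$ lies in even gradings.

Since $v_0$ is onto, its kernel is the homology of $C\{i<0,\ j\geq0\}$. This complex has Euler characteristic $t_0(K)=0$, and its homology lies in even gradings. Thus $v_0$ is an isomorphism. It follows that $H_*(A_0)\cong\T$ and $V_0=V_1=0$.

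Multiplication by $U$ on $A_1$ factors as
\[
A_1\longrightarrow C\{i\geq1\text{ or }j\geq1\}\xrightarrow[\cong]{\ U\ }A_0\longrightarrow A_1,
\]
where the outer maps are projections. Hence $U\cdot H_*(A_1)$ is contained in the tower. On the tower, $v_1+h_1=1+U$ is bijective. So $HF^+(Y,\ft_1)$ is isomorphic to $\ker(v_1+h_1)$, a submodule which meets the tower trivially. It is therefore killed by $U$. The statement for $\ft_{-1}$ follows by conjugation.
\end{proof}

A Seifert homology handle with multiplicities $a_1,\dots,a_n$ is the mapping torus of a periodic map of order $N=\operatorname{lcm}(a_i)$, with quotient $S^2(a_1,\dots,a_n)$. Lifting a cell decomposition of the quotient shows that its Alexander polynomial is
\begin{equation}\label{eq:alex}
\Delta(t)=\frac{(1-t)^2(1-t^N)^{n-2}}{\prod_i(1-t^{N/a_i})}.
\end{equation}
For $D(b/p,c/q)$ this has degree $2g$, where $g=(p-1)(q-1)$, and
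\[
\frac{\Delta(t)}{(1-t)^2}=\Big(\sum_{s\in\langle p,q\rangle}t^s\Big)^2.
\]
Here $\langle p,q\rangle$ is the set of non-negative integer combinations of $p$ and $q$. The number $t_0$ is the coefficient of $t^{g-1}$ in this series. Since $g-1=pq-p-q\notin\langle p,q\rangle$, we have $t_0=0$. So Proposition \ref{prop:U} applies to any knot whose $0$-surgery is $\pm D(b/p,c/q)$.

\subsection{The lattice computation}
The next lemma is a form of N\'emethi's computation of the $\tau$-function of a Seifert fibered space \cite[Section 11]{Nem}.

\begin{lem}\label{lem:leg}
Let $a/\omega=[n_1,\dots,n_l]$ be reduced, with all $n_i\geq2$, and let $\lambda\in\Z$. For $k\in\Z$, put
\[
f(k)=\min_{y\in\Z^l}\Big\{\sum_{i=1}^l\Big(n_i\binom{y_i}{2}+y_i\Big)-ky_1-\sum_{i=1}^{l-1}y_iy_{i+1}+\lambda y_l\Big\}.
\]
Then $f(k+1)-f(k)=\lfloor(\lambda-k\omega)/a\rfloor$.
\end{lem}

\begin{proof}
We induct on $l$, starting from $f(k)=\lambda k$ and $(a,\omega)=(1,0)$ for $l=0$. Let $f'$ be the function associated to $[n_2,\dots,n_l]=\omega/\omega'$, so that $a=n_1\omega-\omega'$. Then $f(k)=\min_y(\psi(y)-ky)$, where $\psi(y)=n_1\binom y2+y+f'(y)$. By induction,
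\[
\psi(y+1)-\psi(y)=1+\lfloor(\lambda+ay)/\omega\rfloor .
\]
This is at least $k+1$ for $y\geq y_*=\lceil(k\omega-\lambda)/a\rceil$, and at most $k$ for $y<y_*$. So $y_*$ attains the minimum for both $k$ and $k+1$. Hence $f(k+1)-f(k)=-y_*$.
\end{proof}

Fix $D=D(b/p,c/q)$, with $0<b<p$ and $0<c<q$. Let $\alpha$ and $\beta$ be the integers with
\[
0<\alpha<p,\qquad 0<\beta<q,\qquad \alpha q+\beta p=pq-1 .
\]
Let $u_k=1$ if the residue of $kb$ modulo $p$ lies in $[0,\alpha)$, and let $u_k=0$ otherwise. Define $u'_k$ in the same way from $c$, $q$, and $\beta$. There are unique functions $H,H'\colon\Z\to\Z$, of periods $p$ and $q$ and with minimum $0$, such that
\[
H(k+1)-H(k)=pu_k-\alpha,\qquad H'(k+1)-H'(k)=qu'_k-\beta .
\]
Over one period, $H$ takes exactly one value in each residue class modulo $p$. The same holds for $H'$ modulo $q$.

\begin{prop}\label{prop:osc}
Let $p,q\geq2$ be any coprime integers. If $D$ is $0$-surgery on a knot in $S^3$, then
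\[
\frac{\max H}{p}+\frac{\max H'}{q}<2 .
\]
\end{prop}

\begin{proof}
The normal plumbing of $D$ has central weight $-2$. Its legs are given by $\frac pb$, $\frac p{p-b}$, $\frac qc$, and $\frac q{q-c}$. Let $\lambda_v$ be $\alpha-1$ at the last vertex of the first leg, $\beta-1$ at the last vertex of the third leg, and $0$ elsewhere. Define a characteristic covector by $\kappa(v)=-v^2-2-2\lambda_v$. For $x\in L$, put
\[
\chi(x)=-\frac{\kappa(x)+x^2}{2}=\sum_v\Big(-v^2\binom{x_v}2+(1+\lambda_v)x_v\Big)-\sum_{\text{edges }vv'}x_vx_{v'} .
\]
Let $\tau(k)$ be the minimum of $\chi$ over the vectors with central coefficient $k$. By Lemma \ref{lem:leg}, the first two legs contribute
\[
\Big\lfloor\frac{\alpha-1-kb}{p}\Big\rfloor+\Big\lfloor\frac{-k(p-b)}{p}\Big\rfloor=u_k-1-k
\]
to $\tau(k+1)-\tau(k)$. The other two contribute $u'_k-1-k$, and the central vertex contributes $2k+1$. Thus $\tau(k+1)-\tau(k)=u_k+u'_k-1$. Up to an additive constant,
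\begin{equation}\label{eq:tau}
\tau(k)=\frac{H(k)}p+\frac{H'(k)}q-\frac{k}{pq}.
\end{equation}
The vector $F$ has central coefficient $pq$, and $\chi(x+F)=\chi(x)-\kappa(F)/2$. By \eqref{eq:tau}, $\kappa(F)=2$. So $\kappa$ restricts to $\ft_{\pm1}$.

Suppose that the stated inequality fails. By the Chinese remainder theorem, there are integers $i<j<i+pq$ such that $H$ and $H'$ both vanish at $i$ and are both maximal at $j$. Then $\tau(j)-\tau(i)>1$. Set $n=\tau(i)+1$, so that $\tau(j)>n$. Also $\tau(i-2pq)=\tau(i)+2>n$.

Choose $x_*$ with central coefficient $i$ and $\chi(x_*)=n-1$. Call two vectors adjacent if they differ by a vertex, and let $S$ be the component of $\{\chi\leq n\}\subset L$ containing $x_*$. The central coefficients in $S$ lie strictly between $i-2pq$ and $j$. Since the legs are negative definite, $S$ is finite.

Define $\phi_S\colon L\to\T$ by $\phi_S(x)=U^{\chi(x)-n}$ for $x\in S$, and $\phi_S(x)=0$ otherwise. If $x$ and $y$ are adjacent and $\chi(x)\leq\chi(y)$, then
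\[
\phi_S(y)=U^{\chi(y)-\chi(x)}\phi_S(x).
\]
Indeed, $y\in S$ implies $x\in S$. If $x\in S$ and $y\notin S$, then $\chi(y)>n$ and both sides vanish. These are the relations of Theorem \ref{thm:rus} for the covectors $\kappa+2PD[x]$, and they are preserved under translation by $F$. Therefore
\[
\phi(\kappa+2PD[x])=\sum_{m\in\Z}\phi_S(x+mF)
\]
defines an element of $HF^+(-D,\ft_{\pm1})$.

The non-zero terms of this sum are distinct powers of $U$, because $\chi(x+mF)=\chi(x)-m$. For $x=x_*$, one of them is $U^{-1}$. Hence $U\phi\neq0$. This contradicts Proposition \ref{prop:U}, applied to the mirror of the knot.
\end{proof}

\begin{exmp}
For $D(1/2,1/q)$ we have $\max H=1$ and $\max H'=(q^2-1)/4$. So this manifold is not a $0$-surgery for any odd $q\geq7$. On the other hand, the inequality holds for $D(1/2,1/5)$, and for all $b$ and $c$ when $q=p+1$. Thus Proposition \ref{prop:osc} alone cannot settle all the pairs excluded from Theorem (E).
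\end{exmp}

\subsection{The classification}
For $X\subset\Z/N$ and $\delta\in\Z/N$, an \emph{exit} is an element $y\in X$ with $y+\delta\notin X$. If $\delta$ is a unit, then a non-empty proper arithmetic progression with difference $\pm\delta$ has exactly one exit. Its complement is also such a progression. Intervals below are intervals of integers.

\begin{proof}[Proof of Theorem (E)]
The congruences in the theorem say that $b\equiv\pm\alpha\pmod p$ and $c\equiv\pm\beta\pmod q$. If they hold, then $D=D(\alpha/p,\beta/q)$. This is the double of the exterior of a regular fiber of $Y(\frac\alpha p,\frac\beta q-1)=S^3$. It is therefore $S^3_0(T_{p,q}\#-T_{p,q})$; compare \cite[Section 4.2]{MZ}.

Conversely, suppose that $D$ is a $0$-surgery. Since $\alpha q\equiv-1\pmod p$ and $q\not\equiv\pm1\pmod p$, we have $2\leq\alpha\leq p-2$. Put $m=\lfloor q/p\rfloor\geq1$. We always have $\max H\geq p-1$ and $\max H'\geq q-1$. So Proposition \ref{prop:osc} gives
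\[
\max H<p+p/q,\qquad \max H'<q+q/p .
\]
The values of $H$ are distinct modulo $p$ and include $0$. Hence $\max H=p-1$. Also $\max H'\leq q+m$.

\smallskip
\noindent\underline{Step 1: determining $b$.}
The set $X=\{H(k)\bmod p: u_k=1\}$ is an arithmetic progression with difference $-\alpha b^{-1}$. Since $0\leq H<p$, we have $u_k=1$ exactly when $H(k)<\alpha$. So $X=[0,\alpha-1]$. For $1\leq\delta\leq p/2$, this interval has $\min(\delta,\alpha,p-\alpha)$ exits. It follows that $\alpha b^{-1}\equiv\pm1\pmod p$.

\smallskip
\noindent\underline{Step 2: some inequalities.}
Let $n=\min(\beta,q-\beta)<q/2$. We have
\[
p\beta=(p-\alpha)q-1,\qquad p(q-\beta)=\alpha q+1 .
\]
The coprime integers $\alpha$ and $p-\alpha$ are both at least $2$, so one is at least $3$. Therefore $n\geq2m+1$ and $q-n\geq3m+1$.

If $n=3$, then $3p=jq\pm1$ for some $j\geq2$. Since $q>p$, we must have $j=2$, which is excluded by hypothesis. Thus $n\geq4$. Considering $m=1$ and $m\geq2$ separately, we obtain
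\begin{equation}\label{eq:ineq}
n\geq m+3,\qquad q-n\geq2m+3 .
\end{equation}

\smallskip
\noindent\underline{Step 3: determining $c$.}
Let $E\subset[1,m]$ be the set of $e$ for which $q+e$ is a value of $H'$. If $H'(k)$ has residue $y\in[0,q-1]$, then $H'(k)=y+q\mathbf 1_E(y)$. Comparing this with $H'(k+1)$ gives
\[
u'_k=\mathbf 1_{[0,\beta-1]}(y)-\mathbf 1_E(y)+\mathbf 1_E(y-\beta),
\]
with arguments read modulo $q$. So the set $X'=\{H'(k)\bmod q:u'_k=1\}$ equals
\[
([0,\beta-1]\setminus E)\cup(E+\beta).
\]
Its complement, translated by $-\beta$, has the same form with $q-\beta$ in place of $\beta$.

Choose $\delta\equiv\pm\beta c^{-1}\pmod q$ with $1\leq\delta<q/2$. Both of these sets are arithmetic progressions with difference $\delta$. One of them, say $X''$, has $n$ elements, and
\[
[m+1,n-1]\subset X''\subset[0,n+m].
\]

Suppose that $\delta\geq q-n-m$. By \eqref{eq:ineq}, $\delta\geq m+3$, and both $n-1$ and $n-2$ lie in $X''$. Adding $\delta$ sends both into $[n+m+1,q-1]$. This gives two exits, which is impossible.

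Hence $n+m+\delta<q$. The progression never wraps around, so it is a progression of integers in $[0,n+m]$. Then $(n-1)\delta\leq n+m\leq2n-3$, and so $\delta=1$. Thus $c\equiv\pm\beta\pmod q$.

\smallskip
Finally, the Seifert fibration of $D$ is unique. So these manifolds are classified by $\pm b$ modulo $p$ and $\pm c$ modulo $q$, which gives the count. The last assertion is Lemma \ref{lem:weight}.
\end{proof}

\subsection{Slice knots}

\begin{prop}\label{prop:slice}
If $K$ is a non-trivial algebraically slice knot and $S^3_0(K)$ is Seifert fibered, then $S^3_0(K)=D(b/p,c/q)$ for some coprime $p,q\geq2$.
\end{prop}

\begin{proof}
Let $a_1,\dots,a_n\geq2$ be the multiplicities. The group $(\bigoplus\Z/a_i)/(1,\dots,1)$ is a quotient of $H_1\cong\Z$, so each prime divides at most two of the $a_i$. Since $\sum r_i=0$, each prime dividing $N$ divides exactly two of them, to the same power.

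Suppose that the pairs of indices belonging to primes $\ell$ and $\ell'$ share exactly one element. Then the cyclotomic polynomial $\Phi_{\ell\ell'}$ occurs in \eqref{eq:alex} with multiplicity $(n-2)-(n-3)=1$. This contradicts the Fox--Milnor condition. So the multiplicities are $p_1,p_1,\dots,p_k,p_k$, with the $p_i$ pairwise coprime.

The fundamental group then surjects onto $\Z/p_1*\dots*\Z/p_k$. Howie \cite{How} proved that a free product of three non-trivial cyclic groups does not have weight one, so $k\leq2$. If $k\leq1$, then $S^3_0(K)=S^1\times S^2$, and $K$ is trivial by Gabai's theorem \cite{Ga}. Hence $k=2$. The condition $\sum r_i=0$ now forces the stated form.
\end{proof}

\end{document}
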